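\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proofclaim}{\par\noindent{\it Proof of claim}. }{\hfill$\lozenge$\par\addvspace{6pt}}

\newcommand{\dic}{\vec{\chi}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Rcal}{\mathcal{R}}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\let\leq\leqslant
\let\geq\geqslant

\title{Dicolouring $2$-dicolourable tournaments with four colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
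A $k$-dicolouring of a digraph is a partition of its vertices into $k$ sets, each inducing an acyclic subdigraph. Klingelhoefer and Newman proved that, given a $2$-dicolourable tournament, a $10$-dicolouring can be found in polynomial time, whereas finding a $3$-dicolouring is NP-hard. We close this gap by finding a $4$-dicolouring in polynomial time. The main step is a polynomial-time algorithm which decides whether a light tournament is $2$-dicolourable. Here a tournament is light if, for every arc, the vertices forming a directed triangle with that arc induce an acyclic subtournament. The algorithm builds on the dynamic programming used by Bang-Jensen, Picasarri-Arrieta, and Yeo for acyclic dicolourings. We also prove that the problem becomes NP-complete if each of these subtournaments is only required to be acyclic after the deletion of one vertex.

\medskip
\noindent{\bf Keywords:} Dichromatic number; tournaments; light tournaments; approximate colouring; dynamic programming; NP-completeness.
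\end{abstract}

\section{Introduction}

For standard notation on digraphs, the reader may consult~\cite{bang2009}.

A {\bf $k$-dicolouring} of a digraph $D$ assigns one of $k$ colours to each vertex so that no directed cycle is monochromatic. If there is one, $D$ is {\bf $k$-dicolourable}, and the smallest such $k$ is the {\bf dichromatic number} $\dic(D)$ of Neumann-Lara~\cite{neumannlara}. Recognising $2$-dicolourable digraphs is NP-complete~\cite{bokal}, and Chen, Hu, and Zang~\cite{chen} showed that this is so even for tournaments. For regular tournaments the problem is polynomial~\cite{rassmann}.

It is then natural to ask how many colours an efficient algorithm needs on a tournament which is promised to be $2$-dicolourable. The dicolourings of a tournament are the proper colourings of the $3$-uniform hypergraph formed by its directed triangles. For general $2$-colourable $3$-uniform hypergraphs, no constant number of colours suffices unless P${}={}$NP~\cite{dinur}. Klingelhoefer and Newman~\cite{KN} discovered that tournaments behave differently: ten colours suffice, although three do not (again unless P${}={}$NP). This study has since been extended to other digraphs~\cite{chalermsook}, but to our knowledge all values from four to nine have remained open. In this paper, we prove that the answer is four.

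The {\bf neighbourhood} of an arc $uv$ is the set $N(uv)=N^+(v)\cap N^-(u)$. The arc is {\bf heavy} if $N(uv)$ contains a directed cycle, and a tournament without heavy arcs is {\bf light}. The algorithm of~\cite{KN} splits the tournament into two light ones and spends five colours on each. Whether a $2$-dicolourable light tournament can be $2$-dicoloured in polynomial time was left open there. We show that it can.

Our starting point is an algorithm of Bang-Jensen, Picasarri-Arrieta, and Yeo~\cite{BPY} for {\bf acyclic} $2$-dicolourings of tournaments, in which directed cycles alternating between the two colours are forbidden too. Using a decomposition from~\cite{KN}, they cover a light tournament by a sequence of overlapping pieces. They show that each piece has polynomially many admissible colourings, and they combine these by dynamic programming. Their count relies on the ban on alternating cycles. For instance, take the transitive tournament with acyclic ordering $u_1,\dots,u_m,v_1,\dots,v_m$ and reverse the arcs $u_iv_i$. This tournament, which also appears in~\cite{BPY}, is light and has bounded diameter, yet it has at least $2^m$ ordinary $2$-dicolourings. These $2^m$ colourings are, however, the solutions of a single system, which says that $u_i$ and $v_i$ get different colours for every $i$. We therefore keep the scheme of~\cite{BPY}, but attach to each piece a system of equalities and inequalities in place of a colouring. Our pieces are also different, since they depend on the colouring that is sought.

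Section~\ref{sec:four} states the main results and reduces the general case to the light one. Section~\ref{sec:prefixes} constructs, in any tournament, a polynomial number of sets at which our pieces will start and end. Section~\ref{sec:light} contains the algorithm for light tournaments. In Section~\ref{sec:hard}, we show that a slight relaxation of lightness makes the problem NP-complete. Section~\ref{sec:remarks} collects some remarks and questions.

\section{The complexity of dicolouring $2$-dicolourable tournaments}
\label{sec:four}

For a fixed integer $\ell\geq 2$, consider the following task.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
{\sc $(2,\ell)$-Dicolouring}\\
{\bf Input:} A $2$-dicolourable tournament $T$.\\
{\bf Output:} An $\ell$-dicolouring of $T$.
\end{minipage}}
\medskip

\begin{theorem}[Klingelhoefer and Newman~\cite{KN}]
\label{thm:KN}
{\sc $(2,\ell)$-Dicolouring} is NP-hard for $\ell\leq 3$, and can be solved in polynomial time for $\ell\geq 10$.
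\end{theorem}

Our main result settles all the other values of $\ell$.

\begin{theorem}
\label{thm:four}
Given a tournament $T$, one can in polynomial time either find a $4$-dicolouring of $T$ or correctly report that $\dic(T)\geq 3$.
\end{theorem}

\begin{corollary}
If {\rm P}${}\neq{}${\rm NP}, then {\sc $(2,\ell)$-Dicolouring} can be solved in polynomial time if and only if $\ell\geq 4$.
\end{corollary}

Theorem~\ref{thm:four} is a consequence of the next statement, whose proof occupies Sections~\ref{sec:prefixes} and~\ref{sec:light}.

\begin{theorem}
\label{thm:light}
Given a light tournament $T$, one can in polynomial time either find a $2$-dicolouring of $T$ or correctly report that there is none.
\end{theorem}

The deduction uses the splitting argument of~\cite{KN}.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
If a $2$-dicolouring gives the same colour to both ends of an arc $uv$, then all of $N(uv)$ has the other colour, so $uv$ is not heavy. Hence, if the undirected graph formed by the heavy arcs is not bipartite, we report that $\dic(T)\geq 3$. Otherwise, we partition $V(T)$ into two sets, neither of which contains both ends of a heavy arc. They induce light tournaments, to which we apply Theorem~\ref{thm:light}. If one of them is not $2$-dicolourable, then neither is $T$. If both are, we colour them with disjoint pairs of colours.
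\end{proof}

\section{A small family of prefixes}
\label{sec:prefixes}

In this section, $T$ is an arbitrary tournament with vertex set $V$ and order $n\geq 1$. We write $u\to v$ when $uv$ is an arc, and $N^-[v]=N^-(v)\cup\{v\}$. A set of vertices is {\bf transitive} if it induces an acyclic subtournament. Such a set has a unique acyclic ordering, and the words first, last, and initial segment always refer to this ordering. In particular, the first vertex dominates all the others.

Let $\phi$ be a $2$-dicolouring of $T$ with colour classes $V_1$ and $V_2$, one of which may be empty. A set $L\subseteq V$ is a {\bf $\phi$-prefix} if $L\cap V_c$ is a (possibly empty) initial segment of $V_c$ for $c=1,2$. Equivalently, every arc from $V\setminus L$ to $L$ has ends of different colours.

As $\phi$ varies, exponentially many sets may occur as prefixes. The next lemma shows that polynomially many are enough if we prescribe only one of the two initial segments.

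\begin{lemma}
\label{lem:family}
One can compute in polynomial time a family $\Fcal$ of $O(n^5)$ subsets of $V$, containing $\emptyset$, with the following property. For every $2$-dicolouring $\phi$ of $T$, every colour class $V_c$ of $\phi$, and every initial segment $I$ of $V_c$, some $\phi$-prefix $F\in\Fcal$ satisfies $F\cap V_c=I$.
\end{lemma}

\begin{proof}
For distinct vertices $a$ and $b$, consider the disjoint sets
\[
X_{a,b}=N^-(a)\cap N^+(b)\qquad\text{and}\qquad Y_{a,b}=N^+(a)\cap N^-[b].
\]
Let $D_{a,b}$ be the bipartite tournament on $X_{a,b}\cup Y_{a,b}$ formed by the arcs of $T$ between these two sets. For a vertex $v$ of $D_{a,b}$, let $Z_{a,b}(v)$ be the set of vertices reachable from $v$ in $D_{a,b}$, including $v$ itself. Let $\Scal_a$ consist of $\emptyset$ and of the sets
\[
X_{a,b}\cap Z_{a,b}(v)\qquad\text{and}\qquad Y_{a,b}\setminus Z_{a,b}(v),
\]
for all choices of $b$ and $v$. Then $|\Scal_a|\leq 2n^2+1$. We put
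\[
\Fcal=\{\emptyset\}\cup\big\{(N^-[a]\setminus Q)\cup P : a\in V,\ P,Q\in\Scal_a\big\}.
\]
This family has the announced size and can be computed in polynomial time.

Now let $\phi$, $c$, and $I$ be as in the statement. We may assume that $c=1$ and $I\neq\emptyset$. Let $a$ be the last vertex of $I$, and let $b_1,\dots,b_m$ be the acyclic ordering of $V_2$. For $0\leq j\leq m$, define
\[
P_j=\{b_1,\dots,b_j\}\cap N^+(a)\qquad\text{and}\qquad Q_j=\{b_{j+1},\dots,b_m\}\cap N^-(a).
\]
Since $N^-[a]\cap V_1=I$, we have
\[
(N^-[a]\setminus Q_j)\cup P_j=I\cup\{b_1,\dots,b_j\},
\]
which is a $\phi$-prefix. It is therefore enough to find $j$ such that both $P_j$ and $Q_j$ belong to $\Scal_a$.

\begin{claim}
\label{claim:oneoftwo}
For every $1\leq j\leq m$, at least one of $P_j$ and $Q_j$ belongs to $\Scal_a$.
\end{claim}
\begin{proofclaim}
Take $b=b_j$ and drop the subscripts $a,b$. We have $X\cap V_2=Q_j$ and $Y\cap V_2=P_j$. Let $U=Q_j\cup(Y\cap V_1)$. If $U$ is empty, then $Q_j=\emptyset\in\Scal_a$, so assume that it is not.

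The set $Y\setminus U=P_j$ dominates $X\cap U=Q_j$. Also $X\setminus U=X\cap V_1$ dominates $Y\cap U=Y\cap V_1$, because in the ordering of $V_1$ the former set comes before $a$ and the latter after $a$. Thus no arc of $D$ leaves $U$.

Choose $v\in U$ with $|Z(v)|$ maximum. Then $Z(v)\subseteq U$. Let $w\in U$ lie on the side of $D$ which does not contain $v$. If $v\to w$, then $w\in Z(v)$. If $w\to v$, then $Z(v)\subseteq Z(w)$, so these sets are equal by the choice of $v$, and again $w\in Z(v)$. Hence $Z(v)$ and $U$ coincide on that side. If $v\in Y$, this gives $Q_j=X\cap Z(v)$. If $v\in X$, it gives $P_j=Y\setminus Z(v)$.
\end{proofclaim}

As $P_0=\emptyset$, there is a largest $j$ with $P_j\in\Scal_a$. If $j=m$, then $Q_j=\emptyset$ and we are done. Otherwise $P_{j+1}\notin\Scal_a$, so $Q_{j+1}\in\Scal_a$ by Claim~\ref{claim:oneoftwo}. Moreover $P_{j+1}\neq P_j$, which means that $a\to b_{j+1}$. Hence $Q_j=Q_{j+1}\in\Scal_a$.
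\end{proof}

\section{A polynomial-time algorithm for light tournaments}
\label{sec:light}

We now prove Theorem~\ref{thm:light}. Throughout this section, $T$ is a light tournament with vertex set $V$ and order $n\geq 1$. We let $\Fcal$ be the family given by Lemma~\ref{lem:family}, and put $\Dcal=\{F_1\cup F_2: F_1,F_2\in\Fcal\}$.

It is a standard observation that a colouring is a dicolouring as soon as, in some ordering of $V$, every backward arc has ends of different colours. We shall build such an ordering from pieces, called runs, which start and end at members of $\Dcal$. The difficulty is that the constraints in a run may carry many independent bits from its start to its end. We show that, as long as three bits survive, they determine the next vertex of the run. So a run can be continued, without further guessing, until at most two bits are left. This is little enough for dynamic programming.

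\subsection{Bundles and leaders}

The {\bf front} of a set $L\subseteq V$, denoted by $\partial L$, is the set of vertices of $V\setminus L$ having an out-neighbour in $L$. Note that $\partial\emptyset=\partial V=\emptyset$, and that
\begin{equation}
\label{eq:front}
\partial L\subseteq (L'\setminus L)\cup\partial L'\qquad\text{whenever } L\subseteq L'.
\end{equation}
Join two vertices of $\partial L$ if they have a common out-neighbour in $L$. The vertex sets of the components of the resulting graph are the {\bf bundles} of $L$. If $L$ is a $\phi$-prefix, two joined vertices both differ in colour from their common out-neighbour. So every bundle of a $\phi$-prefix is monochromatic, and in particular transitive. We denote by $r(W)$ the first vertex of a transitive bundle $W$.

The following lemma is the only place where lightness is used.

\begin{lemma}
\label{lem:bundle}
If $W$ is a transitive bundle of a set $L$, then $N^-[r(W)]\setminus L$ is transitive.
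\end{lemma}
\begin{proof}
Let $r=r(W)$, and let $x$ be an out-neighbour of $r$ in $L$. A vertex $u\in N^-(r)\setminus L$ is not in $W$, since $r$ is the first vertex of $W$. Hence $x\to u$. This shows that $N^-(r)\setminus L$ is contained in $N(rx)$, which is transitive. Adding the sink $r$ creates no directed cycle.
\end{proof}

We write $s_L(W)$ for the first vertex of $N^-[r(W)]\setminus L$. It is defined without reference to any colouring.

Let $\phi$ be a $2$-dicolouring and let $L\neq V$ be a $\phi$-prefix. From each colour class not contained in $L$, take its first vertex outside $L$. This gives one or two vertices. The {\bf leader} of $L$ (with respect to $\phi$) is the only one in the former case, and the one dominating the other in the latter. Adding the leader to $L$ yields a $\phi$-prefix.

\begin{lemma}
\label{lem:leader}
Let $a$ be the leader of a $\phi$-prefix $L$, and let $W$ be a bundle of $L$. If $s_L(W)\neq a$ and $a\to r(W)$, then $\phi(r(W))=\phi(a)$.
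\end{lemma}
\begin{proof}
Write $r=r(W)$ and $s=s_L(W)$. As $a\in N^-(r)\setminus L$ and $s\neq a$, we have $s\to a$. In particular $s\neq r$, so $s\to r$. Since $a$ is the first vertex of its colour outside $L$, we have $\phi(s)\neq\phi(a)$.

Let $b$ be the first vertex of colour $\phi(s)$ outside $L$. Then $a\to b$, as $a$ is the leader. So $b\neq s$, and hence $b\to s$. If $\phi(r)=\phi(s)$, then $b\to s\to r$ implies $b\to r$. But then $(a,b,s)$ is a directed triangle in $N^-(r)\setminus L$, contrary to Lemma~\ref{lem:bundle}.
\end{proof}

\subsection{Runs}

A {\bf run} is a tuple $\rho=(L_0;v_1,\dots,v_p;q)$ such that:
\begin{itemize}
\item $L_0\subseteq V$, the vertices $v_1,\dots,v_p$ are distinct and lie outside $L_0$, and $1\leq q\leq p$; and
\item writing $L_i=L_0\cup\{v_1,\dots,v_i\}$, all bundles of $L_0,\dots,L_{q-1}$ are transitive.
\end{itemize}
It {\bf starts} at $L_0$ and {\bf ends} at $L_p$. One should think of the $L_i$ as prefixes and of $v_1,\dots,v_q$ as leaders. Accordingly, the {\bf constraints} of $\rho$ of {\bf index} $i$ are the following demands on pairs of vertices.
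\begin{enumerate}[label=(C\arabic*)]
\item\label{c1} If $0\leq i\leq p$: any two vertices in the same bundle of $L_i$ have the same colour.
\item\label{c2} If $1\leq i\leq p$: for every $x\in N^-(v_i)\setminus L_i$, the vertices $x$ and $v_i$ have different colours.
\item\label{c3} If $1\leq i\leq q$: for every bundle $W$ of $L_{i-1}$ with $s_{L_{i-1}}(W)\neq v_i$ and $v_i\to r(W)$, the vertices $r(W)$ and $v_i$ have the same colour.
\end{enumerate}
Observe that a constraint of index $i\geq 1$ involves no vertex of $L_{i-1}$.

For $0\leq j\leq p$, let $G_j$ be the graph with vertex set $(L_j\setminus L_0)\cup\partial L_j$ whose edges are the pairs subject to a constraint of index at most $j$. By~\eqref{eq:front}, this is well defined, and $G_0\subseteq G_1\subseteq\dots\subseteq G_p$. A component of $G_j$ is {\bf long} if it meets both $\partial L_0$ and $\partial L_j$. We write $G(\rho)=G_p$, and we call $\rho$ {\bf thin} if $G(\rho)$ has at most two long components.

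\begin{lemma}
\label{lem:monotone}
Let $0\leq i\leq j\leq p$. Vertices of $\partial L_0$ which lie in distinct long components of $G_j$ also lie in distinct long components of $G_i$. In particular, $G_j$ has at most as many long components as $G_i$.
\end{lemma}
\begin{proof}
As $G_i\subseteq G_j$, the components in $G_i$ are distinct, and we only need to see that they are long. Let $P$ be a path in $G_j$ from $u\in\partial L_0$ to $\partial L_j$. Follow $P$ from $u$ as long as its edges belong to $G_i$, and let $x$ be the vertex where we stop. Then $x$ lies in the component of $u$ in $G_i$. Either $x\in\partial L_j$, or $x$ is involved in a constraint of index larger than $i$. In both cases $x\notin L_i$. Being a vertex of $G_i$, it belongs to $\partial L_i$.
\end{proof}

The next lemma is the precise form of the statement that three surviving bits determine the run.

\begin{lemma}
\label{lem:majority}
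Let $1\leq i\leq j\leq q$, and suppose that $u_1,u_2,u_3\in\partial L_0$ lie in three distinct long components of $G_j$. Then, for $h=1,2,3$, the component of $u_h$ in $G_{i-1}$ contains a bundle $W_h$ of $L_{i-1}$. For any choice of these bundles, $s_{L_{i-1}}(W_h)=v_i$ holds for at least two values of $h$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:monotone}, the component of $u_h$ in $G_{i-1}$ meets $\partial L_{i-1}$. By~\ref{c1}, it contains a whole bundle.

Suppose that $s_{L_{i-1}}(W_h)\neq v_i$. Then $r(W_h)$ is equal to $v_i$, or is adjacent to it in $G_i$: this follows from~\ref{c2} if $r(W_h)\to v_i$, and from~\ref{c3} if $v_i\to r(W_h)$. So $u_h$ lies in the component of $v_i$ in $G_i$. Since $u_1,u_2,u_3$ lie in distinct components of $G_i$, this happens for at most one $h$.
\end{proof}

We can now list all the runs that the algorithm will need.

\begin{lemma}
\label{lem:runs}
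One can compute in polynomial time a set $\Rcal$ of thin runs with the following property. For every $2$-dicolouring $\phi$ of $T$ and every $\phi$-prefix $L\in\Dcal$ other than $V$, there is a run in $\Rcal$ which starts at $L$, ends at a $\phi$-prefix belonging to $\Dcal$, and has all its constraints satisfied by $\phi$.
\end{lemma}
\begin{proof}
We go through the $O(n^{25})$ choices of
\[
L_0\in\Dcal,\qquad q\in\{1,\dots,n\},\qquad u_1,u_2,u_3,a\in V,\qquad F_1,F_2\in\Fcal.
\]
For each of them, we try to build a run $(L_0;v_1,\dots,v_p;q)$ as follows.
\begin{enumerate}
\item For $i=1,\dots,q-1$ in turn, compute $G_{i-1}$, which depends only on $L_0$ and $v_1,\dots,v_{i-1}$. For $h=1,2,3$, pick a bundle $W_h$ of $L_{i-1}$ in the component of $u_h$. Let $v_i$ be the vertex which equals $s_{L_{i-1}}(W_h)$ for at least two values of $h$.
\item Let $v_q=a$.
\item Append the vertices of $F_1\setminus L_q$ in their acyclic ordering, and then those of $F_2\setminus L_q$ in their acyclic ordering.
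\end{enumerate}
If all instructions can be carried out and the outcome is a thin run, we put it in $\Rcal$. Otherwise we discard the choice. This takes polynomial time.

Now let $\phi$, with colour classes $V_1$ and $V_2$, and $L$ be as in the statement. Starting from $L$, add the leader of the current prefix repeatedly until $V$ is reached, and let $a_1,\dots,a_t$ be the vertices added. As the bundles of a $\phi$-prefix are transitive, $(L;a_1,\dots,a_t;t)$ is a run. Denote its graphs by $G'_0,\dots,G'_t$. Since $\partial V=\emptyset$, the graph $G'_t$ has no long component.

We choose the parameters as follows. Let $L_0=L$, let $q\geq 1$ be smallest such that $G'_q$ has at most two long components, and let $a=a_q$. If $q\geq 2$, let $u_1,u_2,u_3\in\partial L$ lie in three distinct long components of $G'_{q-1}$. If $q=1$, let them be arbitrary. Finally, put $M=L\cup\{a_1,\dots,a_q\}$ and use Lemma~\ref{lem:family} to choose $\phi$-prefixes $F_1,F_2\in\Fcal$ such that
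\[
F_1\cap V_1=M\cap V_1\qquad\text{and}\qquad F_2\cap V_2=M\cap V_2.
\]

By Lemma~\ref{lem:majority} and induction on $i$, the first two steps produce $v_i=a_i$ for all $i\leq q$. So $L_q=M$ and $G_q=G'_q$. The set $F_1\setminus M$ is an initial segment of $V_2\setminus M$, and $F_2\setminus M$ is an initial segment of $V_1\setminus M$. Hence the third step can be carried out, we obtain a run, and every $L_i$ is a $\phi$-prefix. The run ends at $M\cup F_1\cup F_2=F_1\cup F_2\in\Dcal$. It is thin by Lemma~\ref{lem:monotone} and the choice of $q$. The colouring $\phi$ satisfies~\ref{c1} and~\ref{c2} because the $L_i$ are $\phi$-prefixes, and it satisfies~\ref{c3} by Lemma~\ref{lem:leader}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:light}}

Let $\Rcal$ be given by Lemma~\ref{lem:runs}. A {\bf solution} of a run $\rho$ is a mapping $V(G(\rho))\to\{1,2\}$ satisfying all constraints of $\rho$. On each component of $G(\rho)$, a solution is determined by the colour of one vertex. A {\bf state} is a pair $(\rho,\psi)$, where $\rho\in\Rcal$ and $\psi$ is the restriction of some solution of $\rho$ to the long components of $G(\rho)$. As runs in $\Rcal$ are thin, each gives at most four states.

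We define a digraph $\Gamma$ on the set of states. It has an arc from $(\rho,\psi)$ to $(\rho',\psi')$ if $\rho$ ends where $\rho'$ starts, and some $2$-colouring of $V(G(\rho))\cup V(G(\rho'))$ extends both $\psi$ and $\psi'$ and satisfies the constraints of both runs. A directed path of $\Gamma$, possibly with a single vertex, is {\bf complete} if its first run starts at $\emptyset$ and its last run ends at $V$.

A system of equalities and inequalities over two colours, with some colours prescribed, is solved by propagation in each component. Hence $\Gamma$ can be built in polynomial time, together with a colouring witnessing each arc. We can then search it for a complete path. The following lemma therefore proves Theorem~\ref{thm:light}.

\begin{lemma}
The tournament $T$ is $2$-dicolourable if and only if $\Gamma$ has a complete path. From such a path, a $2$-dicolouring can be computed in polynomial time.
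\end{lemma}
\begin{proof}
Suppose that $\phi$ is a $2$-dicolouring. Apply Lemma~\ref{lem:runs} to $\emptyset\in\Dcal$, then to the set at which the obtained run ends, and so on. Every run adds at least one vertex, so we reach $V$. Together with the restrictions of $\phi$ to their long components, these runs form a complete path.

Conversely, let $(\rho_1,\psi_1),\dots,(\rho_k,\psi_k)$ be a complete path. Say that $\rho_j$ starts at $M_{j-1}$ and ends at $M_j$, so that $M_0=\emptyset$ and $M_k=V$. For $1\leq j<k$, let $\gamma_j$ be a colouring witnessing the arc from the $j$th state to the next.

\begin{claim}
\label{claim:glue}
There are solutions $\phi_1,\dots,\phi_k$ of $\rho_1,\dots,\rho_k$ such that $\phi_j$ and $\phi_{j+1}$ agree on $\partial M_j$ for every $1\leq j<k$.
\end{claim}
\begin{proofclaim}
We define $\phi_j$ separately on each component $K$ of $G(\rho_j)$. If $K$ meets $\partial M_{j-1}$, then $j>1$ and we use $\gamma_{j-1}$. If $K$ meets $\partial M_j$, then $j<k$ and we use $\gamma_j$. When both rules apply, $K$ is long, so $\gamma_{j-1}$ and $\gamma_j$ both coincide with $\psi_j$ on $K$. When neither applies, we use any solution of $\rho_j$, and one exists by the definition of a state. Then $\phi_j$ is a solution of $\rho_j$, and both $\phi_j$ and $\phi_{j+1}$ agree with $\gamma_j$ on $\partial M_j$.
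\end{proofclaim}

For $x\in M_j\setminus M_{j-1}$, put $\phi(x)=\phi_j(x)$. If this vertex $x$ also lies in $\partial M_i$, then $i<j$ and $x\in\partial M_h$ for all $i\leq h<j$. Claim~\ref{claim:glue} then gives $\phi_i(x)=\phi_j(x)=\phi(x)$. Thus $\phi$ extends every $\phi_i$, and it satisfies the constraints of all $k$ runs.

Concatenating the vertex sequences of the runs gives an ordering of $V$. By~\ref{c2}, every arc going backward in this ordering has ends of different colours. Every directed cycle contains such an arc, so $\phi$ is a $2$-dicolouring.
\end{proof}

\section{Hardness for almost light tournaments}
\label{sec:hard}

Call a tournament {\bf almost light} if the neighbourhood of each arc becomes transitive after deleting at most one vertex. Unless P${}={}$NP, Theorem~\ref{thm:light} does not extend to this class.

\begin{theorem}
\label{thm:hard}
It is NP-complete to decide whether an almost light tournament is $2$-dicolourable.
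\end{theorem}
\begin{proof}
Membership in NP is clear. Our reduction is from the $2$-colourability of $3$-uniform hypergraphs, which is NP-complete~\cite{lovasz}. Let $H$ be such a hypergraph, and let $S=V(H)\cup\{\alpha,\beta,\gamma\}$, where $\alpha,\beta,\gamma$ are new symbols.

By repeated sorting, we find in polynomial time orderings $\sigma_1,\dots,\sigma_t$ of $S$, all beginning with $\alpha,\beta,\gamma$, with two properties. First, consecutive orderings are equal or differ by a swap of two adjacent elements. Second, there are distinct indices $j(e)\geq 2$, for $e\in E(H)$, such that the three vertices of $e$ are consecutive in $\sigma_{j(e)}$.

The tournament $T$ has six vertices $o,c,c',c'',p,p'$, followed by $3t$ layers $\{w_i:w\in S\}$, for $1\leq i\leq 3t$. We order the vertices in this way, with layer $i$ ordered according to $\sigma_{\lceil i/3\rceil}$. All arcs go forward, except for the following backward arcs:
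\begin{itemize}
\item the arcs $c''c$, $po$, $p'o$, $\beta_1o$, $\alpha_1p$, and $\gamma_1p$;
\item the {\bf matching arcs} $w_{i+1}w_i$, for $w\in S$ and $1\leq i<3t$;
\item for each $e\in E(H)$, the {\bf edge arc} $z_ix_i$, where $i=3j(e)-1$ and $x,y,z$ are the vertices of $e$ in the order given by $\sigma_{j(e)}$.
\end{itemize}
Two consecutive layers contain at most one edge arc in total, and if they contain one, they are ordered in the same way. Layers $1$ and $2$ are ordered in the same way and contain no edge arc.

\begin{claim}
$T$ is $2$-dicolourable if and only if $H$ is $2$-colourable.
\end{claim}
\begin{proofclaim}
We take the colours in $\mathbb{Z}_2$. Let $f$ be a proper $2$-colouring of $H$, extended by $f(\alpha)=f(\gamma)=0$ and $f(\beta)=1$. Give $w_i$ the colour $f(w)+i-1$, give $o,c,c'$ the colour $0$, and give $c'',p,p'$ the colour $1$. The only backward arcs that can be monochromatic are the edge arcs, which are pairwise disjoint. So a monochromatic directed triangle would consist of an edge arc $z_ix_i$ and two forward arcs. It would thus be $(x_i,y_i,z_i)$, contrary to the choice of $f$.

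Conversely, let $\phi$ be a $2$-dicolouring of $T$ with $\phi(o)=0$. The three arcs entering $o$ are heavy, because of the triangle $(c,c',c'')$. Hence $p$, $p'$, and $\beta_1$ have colour $1$. The triangles $(p,p',\alpha_1)$ and $(p,p',\gamma_1)$ then show that $\alpha_1$ and $\gamma_1$ have colour $0$.

Suppose that $\alpha_i,\beta_i,\gamma_i$ have colours $d,d+1,d$. The directed triangles
\[
(\alpha_i,\gamma_i,\alpha_{i+1}),\qquad(\beta_i,\alpha_{i+1},\beta_{i+1}),\qquad(\gamma_i,\beta_{i+1},\gamma_{i+1})
\]
show in turn that $\alpha_{i+1},\beta_{i+1},\gamma_{i+1}$ have colours $d+1,d,d+1$. So $\alpha_i$ and $\beta_i$ have different colours for every $i$. For $w\in V(H)$, the set $N(w_{i+1}w_i)$ contains $\alpha_{i+1}$ and $\beta_{i+1}$, and therefore $\phi(w_{i+1})\neq\phi(w_i)$. Since every edge of $H$ yields a directed triangle inside one layer, $w\mapsto\phi(w_1)$ is a proper colouring of $H$.
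\end{proofclaim}

\begin{claim}
$T$ is almost light.
\end{claim}
\begin{proofclaim}
Every tournament on four vertices has a transitive triple. It is thus enough to show that each set $N(uv)$ has at most four vertices or spans at most one backward arc.

If $uv$ is forward, each vertex of $N(uv)$ is the head of a backward arc leaving $v$ or the tail of a backward arc entering $u$. At most two backward arcs leave any vertex, and at most two enter any vertex other than $o$. As $o$ has just three in-neighbours, $|N(uv)|\leq 4$ in all cases.

If $uv$ is backward, each vertex of $N(uv)$ lies between $v$ and $u$, or is the head of a backward arc leaving $v$, or is the tail of a backward arc entering $u$. This gives $N(c''c)=\{c'\}$ and
\[
N(\alpha_1p)\subseteq\{o,p',\alpha_2\},\qquad N(\gamma_1p)\subseteq\{o,p',\beta_1,\gamma_2\},\qquad N(z_ix_i)\subseteq\{x_{i-1},y_i,z_{i+1}\},
\]
where $z_ix_i$ is any edge arc. The neighbourhood of an arc entering $o$ is contained in $\{c,c',c'',\alpha_1,\gamma_1,\beta_2\}$, which spans one backward arc.

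It remains to consider $N=N(w_{i+1}w_i)$. Let $J$ be the set of vertices strictly between $w_i$ and $w_{i+1}$. The vertices $w_{i-1}$ and $w_{i+2}$, when they exist, lie on no backward arc inside $N$. If $i=1$, the only backward arc that $N$ can span is $\gamma_1p$. Assume now that $i\geq 2$.

If layers $i$ and $i+1$ contain no edge arc, then a backward arc inside $N$ is a matching arc $x_{i+1}x_i$ such that $x$ and $w$ are swapped between these layers. There is at most one such $x$. If the two layers contain an edge arc, then $J$ spans no matching arc. When this edge arc avoids $w_i$ and $w_{i+1}$, it is the only backward arc that $N$ can span. Otherwise it is not inside $N$, and it accounts for at most one vertex of $N\setminus J$. That vertex lies on at most one matching arc inside $N$.
\end{proofclaim}

The two claims together prove the theorem.
\end{proof}

\section{Remarks and open problems}
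\label{sec:remarks}

Theorem~\ref{thm:four} holds for semicomplete digraphs as well. Indeed, the ends of a directed $2$-cycle get different colours in every dicolouring. We may therefore add these pairs to the graph of heavy arcs, and the two sides of a bipartition again induce light tournaments.

\begin{corollary}
A $4$-dicolouring of a $2$-dicolourable semicomplete digraph can be found in polynomial time.
\end{corollary}

For a tournament $H$, let $\Delta(H,1,1)$ be obtained by substituting $H$ for one vertex of the directed triangle $\vec{C}_3$. The light tournaments are those with no copy of $\Delta(\vec{C}_3,1,1)$. Let $\vec{C}_3\Rightarrow\vec{C}_3$ consist of one directed triangle dominating another. Then an almost light tournament has no copy of $\Delta(\vec{C}_3\Rightarrow\vec{C}_3,1,1)$. Both excluded tournaments are heroes, meaning that excluding them bounds the dichromatic number, by the characterisation of Berger {\it et al.}~\cite{berger}. So Theorems~\ref{thm:light} and~\ref{thm:hard} give a polynomial case and an NP-complete case of the next problem, both among heroes.

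\begin{problem}
For which tournaments $H$ can $2$-dicolourability be decided in polynomial time on tournaments with no copy of $H$?
\end{problem}

The largest dichromatic number of a light tournament was asked for in~\cite{KN}. If it is three, then Theorem~\ref{thm:light} answers the following question.

\begin{problem}
Can the dichromatic number of a light tournament be computed in polynomial time?
\end{problem}

Finally, we have made no attempt to reduce the degree of the polynomial in Theorem~\ref{thm:four}, which is large.

\begin{problem}
Can a $2$-dicolourable tournament of order $n$ be $4$-dicoloured in time $O(n^4)$?
\end{problem}

\end{document}
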